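\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Geodesic triangulations of polygons]{Spaces of Geodesic Triangulations of Star-Shaped Polygons Are Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bing and Starbird showed that the space of geodesic triangulations of a star-shaped polygon is connected when there is no dividing edge, and Luo conjectured that it is contractible. We prove that it is homeomorphic to a Euclidean space. We also prove that for general simple polygons these spaces realize the homotopy type of every finite complex.
\end{abstract}
\maketitle

\section{Introduction}

Fix a polygon in the plane and a combinatorial triangulation of it. The ways of drawing this triangulation with straight edges, with the boundary held fixed, form an open subset of a Euclidean space. This set is a \emph{space of geodesic triangulations} of the polygon. It is a finite-dimensional model for the group of homeomorphisms of the disk relative to the boundary, and its paths are the morphs studied in graph drawing.

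For convex polygons the topology of these spaces is known. Following work of Cairns \cite{Ca}, Bloch--Connelly--Henderson \cite{BCH} proved that they are homeomorphic to Euclidean spaces. Luo \cite{L1} derived their contractibility from Tutte's embedding theorem. That method was extended to closed surfaces of negative curvature by Luo--Wu--Zhu \cite{LWZ}, and Luo--Rao--Wu--Zhu \cite{LRWZ} then showed that the spaces attached to such surfaces are cells. Cerf \cite{Ce} has recently announced a solution for the round sphere.

Much less is known for non-convex polygons, where Tutte's theorem fails. In 1978, Bing--Starbird \cite{BS} proved that the space is nonempty and path-connected if the polygon is star-shaped and no interior edge joins two boundary vertices. Such an edge is called a \emph{dividing edge}. Luo \cite[Conjecture 4.2]{L2} conjectured that under the same hypotheses \emph{the space is contractible}, and proved this for quadrilaterals. We prove the conjecture in the stronger form suggested by the Bloch--Connelly--Henderson theorem.

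\begin{theorem}\label{main}
For a star-shaped polygon and a triangulation without dividing edges, the space of geodesic triangulations is homeomorphic to a Euclidean space.
\end{theorem}

For general polygons, Luo \cite{L1} showed that a homotopy group of any given degree can be nontrivial. Our second result determines all the homotopy types that occur. It is an analogue of Mn\"ev's universality theorem \cite{Mn}.

\begin{theorem}\label{univ}
Every nonempty finite simplicial complex is homotopy equivalent to a space of geodesic triangulations of a simple polygon, for a triangulation without dividing edges.
\end{theorem}

The spaces are semialgebraic, so they always have the homotopy type of a finite complex. The nearest result in this direction is due to Lubiw--Miltzow--Mondal \cite{LMM}. They encode polynomial systems by drawings of graphs in polygonal regions \emph{with holes}, where edges may touch the boundary. Like them, we transmit information by edges that pivot on fixed corners. The new difficulty is that a simple polygon has no fixed corners in its interior.

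The proof of Theorem \ref{main} follows the strategy of \cite{LRWZ}. Contractibility comes from a convex space of weights and from mean value coordinates. Loops at infinity are then removed by moving one vertex in the kernel of its star, and Stallings' theorem applies. The new ingredient makes up for the failure of Tutte's theorem. We take the Green's function of the mean value weights with pole at a center of the polygon, and show that it pulls the interior vertices radially towards the center without flattening any triangle.

\subsection{Setup of Theorems \ref{main} and \ref{univ}}
A \emph{polygon} is a closed region $P\subset\R^2$ bounded by a simple closed polygonal curve. Angles equal to $\pi$ are allowed. Let $T=(V,E,F)$ be a simplicial complex whose carrier is an oriented closed disk. Write $V_I$ and $V_B$ for its interior and boundary vertices, $n=|V_I|$, and $N_i$ for the set of neighbors of $i$. We identify $V_B$ with the vertices of $P$ in counterclockwise order.

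A \emph{geodesic triangulation} is a map $\varphi\colon V\to\R^2$ that fixes $V_B$ and whose simplexwise linear extension is a homeomorphism onto $P$. By a standard degree argument, valid for any disk glued from triangles, the extension is such a homeomorphism exactly when every face has positive signed area. So the geodesic triangulations form an open set $X(P,T)\subset\R^{2n}$.

We call $P$ \emph{star-shaped} if some point, called a \emph{center}, lies strictly on the inner side of the line through each edge. Equivalently, the kernel of $P$ has nonempty interior. The precise form of Theorem \ref{main} is the following.

\begin{theorem}\label{main2}
If $P$ is star-shaped and $T$ has no dividing edge, then $X(P,T)$ is homeomorphic to $\R^{2n}$.
\end{theorem}

If $T$ is the cone over $\partial P$, then $X(P,T)$ is the set of centers of $P$. Hence the star-shaped polygons are exactly those for which the conclusion holds for every $T$ without dividing edges.

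\subsection{Organization}
Section \ref{sec:prep} recalls the tools we need. Section \ref{sec:main} deduces Theorem \ref{main2} from a key lemma, which is proved in Section \ref{sec:key}. Section \ref{sec:univ} deduces Theorem \ref{univ} from two auxiliary propositions, which are proved in Section \ref{sec:aux}.

\section{Preparations for the Main Theorem}\label{sec:prep}

\subsection{Tutte's embedding theorem}
A \emph{weight} is a family of numbers $w_{ij}>0$, for $i\in V_I$ and $j\in N_i$, with $\sum_jw_{ij}=1$. The weights form a convex set $W$. A map $\varphi\colon V\to\R^2$ is \emph{$w$-balanced} if $\varphi_i=\sum_jw_{ij}\varphi_j$ for all $i\in V_I$. By the maximum principle, exactly one $w$-balanced map $\Phi(w)$ fixes $V_B$, and it depends continuously on $w$.

\begin{theorem}[Tutte \cite{Tu}, Floater \cite{F1}]\label{tutte}
If $P$ is strictly convex, then $\Phi(w)\in X(P,T)$ for every $w\in W$.
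\end{theorem}

\subsection{Mean value coordinates}\label{sec:mvc}
Let $P$ be any polygon and let $\varphi\in X(P,T)$. Define $\Psi(\varphi)\in W$ by normalizing the numbers
\[
\frac{\tan(\alpha_{ij}/2)+\tan(\beta_{ij}/2)}{|\varphi_i-\varphi_j|},
\]
where $\alpha_{ij}$ and $\beta_{ij}$ are the angles at $\varphi_i$ on the two sides of the edge $ij$. The map $\Psi$ is continuous, and $\varphi$ is $\Psi(\varphi)$-balanced \cite{F2}. If $P$ is strictly convex, then Theorem \ref{tutte} and the identity $\Phi\circ\Psi=\mathrm{id}$ exhibit $X(P,T)$ as a retract of $W$. So $X(P,T)$ is contractible in that case \cite{L1}.

\subsection{Simple connectivity at infinity}
We use Stallings' theorem in the following form.

\begin{theorem}[\cite{St}]\label{stallings}
Let $X\subset\R^k$ be open and contractible, with $k\geq5$. Suppose that every compact subset of $X$ lies in a compact set $D\subset X$ such that $X-D$ is connected and simply connected. Then $X$ is homeomorphic to $\R^k$.
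\end{theorem}

We also need a standard fact about convex fibers.

\begin{lemma}\label{fibers}
Let $\Omega\subset\R^a\times\R^b$ be open, and let $B$ be its projection to $\R^a$. If all fibers of $\Omega\to B$ are convex, then $\Omega$ is homeomorphic to $B\times\R^b$.
\end{lemma}

\begin{proof}
By forgetting one coordinate at a time, we may assume $b=1$. A partition of unity gives a continuous section $s\colon B\to\R$. Let $d$ be the minimum of $1$ and the distance to the complement of $\Omega$. The function $(x,y)\mapsto\int_{s(x)}^y d(x,\tau)^{-1}\,d\tau$ is continuous on $\Omega$ and maps each fiber increasingly onto $\R$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

In this section and the next, $P$ is star-shaped with center $0$, and $T$ has no dividing edge. If $n=0$, then $T$ is one triangle and there is nothing to prove. So let $n\geq1$. Then every simplex not contained in the boundary has an interior vertex.

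Given $\varphi\in X(P,T)$, we regard a function $h\colon V\to\R$ as a function on $P$ that is affine on each triangle of $\varphi$. For $f\in F$, let $h_f$ be the affine function on $\R^2$ that agrees with $h$ on $\varphi(f)$.

\begin{lemma}\label{key}
For every $\varphi\in X(P,T)$ there is a function $h\colon V\to\R$ such that
\begin{enumerate}
\item $h=0$ on $V_B$ and $h>0$ on $V_I$, and
\item $h_f(0)>0$ for every $f\in F$.
\end{enumerate}
\end{lemma}

We assume this lemma until Section \ref{sec:key}.

\subsection{Moving the boundary along rays}
We use homogeneous coordinates, in which radial motions are governed by linear inequalities. This device is used on the sphere in \cite{AH,EH}.

\begin{proposition}\label{contractible}
The space $X(P,T)$ is contractible.
\end{proposition}

\begin{proof}
For $b\in V_B$ put $p_b=b/|b|$. For $\zeta\in\R_{>0}^{V_B}$, let $P_\zeta$ be the polygon with vertices $p_b/\zeta_b$. Each $P_\zeta$ is star-shaped with center $0$. One of them is $P$. The one with $\zeta\equiv1$ is inscribed in the unit circle, so it is strictly convex. Let
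\[
Y_\zeta=\{(p,z)\in(\R^2)^{V_I}\times\R_{>0}^{V_I}:\ (p_i/z_i)_{i\in V_I}\in X(P_\zeta,T)\},
\]
and let $\Theta_\zeta$ be its projection to $(\R^2)^{V_I}$. Clearly $Y_\zeta\cong X(P_\zeta,T)\times\R^n$.

Extend $z$ to $V$ by $z_b=\zeta_b$. Then $Y_\zeta$ is defined by $z_i>0$ and the inequalities
\[
D_f(p,z):=\det\begin{pmatrix}p_i&p_j&p_k\\ z_i&z_j&z_k\end{pmatrix}>0,
\]
one for each positively oriented face $f=ijk$. These are linear in $z$. So Lemma \ref{fibers} gives $Y_\zeta\cong\Theta_\zeta\times\R^n$, and $X(P_\zeta,T)$ is homotopy equivalent to $\Theta_\zeta$.

We claim that $\Theta_\zeta$ does not depend on $\zeta$. Let $(p,z)\in Y_\zeta$. Apply Lemma \ref{key} to $\varphi=p/z\in X(P_\zeta,T)$, and set $z^0_i=z_ih_i$. Since $h_f-h_f(0)$ is linear, a row operation gives
\[
D_f(p,z^0)=z_iz_jz_k\det\begin{pmatrix}\varphi_i&\varphi_j&\varphi_k\\ h_i&h_j&h_k\end{pmatrix}=h_f(0)\,D_f(p,z)>0.
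\]
Take any $\zeta'\in\R_{>0}^{V_B}$ and extend it by zero to $V_I$. For $s>0$, the function $\zeta'+sz^0$ is positive and equals $\zeta'$ on $V_B$. For large $s$,
\[
D_f(p,\zeta'+sz^0)=D_f(p,\zeta')+sD_f(p,z^0)>0\qquad\text{for all }f\in F.
\]
Thus $p\in\Theta_{\zeta'}$, which proves the claim.

All the spaces $X(P_\zeta,T)$ are therefore homotopy equivalent. The one with $\zeta\equiv1$ is contractible by Section \ref{sec:mvc}.
\end{proof}

\subsection{Loops at infinity}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $X=X(P,T)$ and fix $v\in V_I$. Signed areas are affine in the position of $v$, so the map that forgets this position has convex fibers. By Lemma \ref{fibers}, $X\cong B\times\R^2$ with $B$ open in $\R^{2n-2}$. By Proposition \ref{contractible}, $B$ is contractible. If $n=1$, then $B$ is a point. If $n=2$, then $B\cong\R^2$ by the Riemann mapping theorem.

Let $n\geq3$. Every compact subset of $B\times\R^2$ lies in a set $D=C\times[-a,a]^2$ with $C\subset B$ compact. Put $Y=B\times\R$ and $Y'=Y-(C\times[-a,a])$. The set $Y'$ is connected, because $B$ is connected and $C\neq B$. The complement of $D$ is the union of the open sets
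\[
O_+=(Y'\times\R)\cup(Y\times(a,\infty)),\qquad O_-=(Y'\times\R)\cup(Y\times(-\infty,-a)).
\]
Increasing the last coordinate moves any compact subset of $O_+$, within $O_+$, into the contractible set $Y\times(a,\infty)$. So $O_+$ is connected and simply connected, and likewise $O_-$. Their intersection $Y'\times\R$ is connected. By van Kampen's theorem the complement of $D$ is simply connected, and Theorem \ref{stallings} applies.
\end{proof}

\section{Construction of the Function in Lemma \ref{key}}\label{sec:key}

\subsection{A Green's function}
Identify $T$ with its image under $\varphi$, and let $w=\Psi(\varphi)$. Let $\sigma$ be the simplex that contains $0$ in its relative interior. The set $S$ of interior vertices of $T$ that belong to $\sigma$ is nonempty. Define $h$ by $h=0$ on $V_B$ and
\begin{equation}\label{green}
h_i-\sum_{j\in N_i}w_{ij}h_j=
\begin{cases}1,& i\in S,\\ 0,& i\in V_I-S.\end{cases}
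\end{equation}
By the maximum principle this system has a unique solution, and $h\geq0$.

The subgraph spanned by $V_I$ is connected. Indeed, any two faces are joined by a chain of faces in which consecutive ones share an interior edge, and each such edge has an interior vertex. If $h_i=0$ for some $i\in V_I$, then \eqref{green} shows that $i\notin S$ and that $h$ vanishes on $N_i$. By connectedness $S$ would be empty. This proves property (1). It also follows that $h>0$ at every interior point of $P$.

\subsection{Proof of property (2)}
We adapt the $K_{3,3}$ argument familiar from proofs of Tutte's theorem; compare \cite{LS}. Suppose that $h_f(0)\leq0$ for some face $f$. Write $h_f=\ell-c$ with $\ell$ linear and $c\geq0$, and put
\[
u=h+c-\ell .
\]
Then $u$ vanishes on $f$ and $u(0)>0$. Since $\varphi$ is $w$-balanced, $u$ also satisfies \eqref{green}. Let $V_+$, $V_0$ and $V_-$ be the sets of vertices where $u$ is positive, zero and negative.

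If $b\in V_B$ and $u(b)\geq0$, then $\ell(b)\leq c$. For $0\leq t<1$ the point $tb$ is interior to $P$, and $\ell(tb)\leq c$. Hence
\begin{equation}\label{ray}
u(tb)\geq h(tb)>0\qquad(0\leq t<1).
\end{equation}

\textbf{Claim 1}: $V_+$ spans a nonempty connected subgraph.

The set $\{u>0\}\subset P$ deformation retracts onto the subcomplex spanned by $V_+$, so it suffices to show that this set is connected. The component of $0$ contains $V_+\cap V_B$ by \eqref{ray}. It contains $V_+\cap S$ because $u$ is affine on $\sigma$. So all vertices of any other component lie in $V_I-S$. By \eqref{green}, the maximum of $u$ over these vertices propagates from a vertex to all of its neighbors. It therefore reaches $V_B$, which is a contradiction.

\textbf{Claim 2}: Every component of the subgraph spanned by $V_-$ meets $V_B$.

We have $u_i\geq\sum_jw_{ij}u_j$ for every $i\in V_I$. On a component with no boundary vertex, the minimum of $u$ would propagate to $V_B$ in the same way.

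\medskip
Add a vertex $\infty$ to $T$ and cone off the boundary, to obtain a triangulated sphere. By Claim 2, the set $V_-'=V_-\cup\{\infty\}$ spans a connected subgraph. Call $i\in V_0$ \emph{active} if it lies in $V_B$ or has a neighbor in $V_+\cup V_-$.

\textbf{Claim 3}: Every active vertex $i$ has neighbors in both $V_+$ and $V'_-$.

If $i\in V_B$, then it is adjacent to $\infty$, and \eqref{ray} shows that $u$ is positive somewhere in its star. If $i\in V_I-S$, the claim follows from $\sum_jw_{ij}u_j=0$. If $i\in S$, then $\sum_jw_{ij}u_j=-1$, so $i$ has a neighbor in $V_-$. Since $u(0)>0$, some vertex of $\sigma$ lies in $V_+$, and it is adjacent to $i$.

\medskip
Now subdivide $f$ by a new vertex $f^*$. The graph of a simplicial $2$-sphere is $3$-connected, so there are three internally disjoint paths from $f^*$ to $\infty$. Each of them first visits a vertex of $f$, which is in $V_0$. An inactive vertex of $V_0$ is followed by another vertex of $V_0$. So each path reaches an active vertex before it leaves $V_0$. Let $a_1,a_2,a_3$ be the first active vertices on the three paths.

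Let $V_*$ consist of $f^*$ and the vertices that precede the $a_k$ on the paths. The sets $V_*$, $V_+$ and $V'_-$ are disjoint, span connected subgraphs, and contain no $a_k$. Each of them is adjacent to each $a_k$. This is a $K_{3,3}$ minor in a planar graph. The contradiction proves Lemma \ref{key}. \qed

\section{Proof of the Universality Theorem}\label{sec:univ}

Let $K$ be a nonempty finite complex. After barycentric subdivision, $K$ is a flag complex with vertices $0,\dots,N$. We may assume $N\geq1$, by replacing a point with an edge. Let $A=\{t\in\R^{N+1}:\sum t_i=1\}$, and let $\Delta\subset A$ be the standard simplex. Then $|K|$ is the subset of $A$ defined by
\begin{equation}\label{flag}
t_i\geq0\ \text{ for all } i,\qquad -t_it_j\geq0\ \text{ for all non-edges } ij.
\end{equation}
We will build a degenerate triangulation whose small perturbations are governed by \eqref{flag}.

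\subsection{Frames}
A \emph{rod} is a closed segment, and its two ends are called \emph{joints}. On each of its two sides, a rod may also \emph{carry} one further joint, located in its relative interior. One should picture this joint as leaning on the rod from that side. A rod together with a joint that it carries is a \emph{contact}. A \emph{frame} is a polygon $Q$ containing finitely many rods, subject to the following conditions.
\begin{itemize}
\item Two rods meet only at a point where both have a joint, and no joint is carried twice.
\item A rod or an edge of $Q$ that ends at a carried joint leaves it on the joint's own side of the carrying rod.
\item The rods meet $\partial Q$ only in joints, called \emph{anchors}. Each anchor is a reflex vertex of $Q$ and lies on exactly one rod.
\end{itemize}
The other joints are \emph{free}. Distinct joints occupy distinct points, except in the cores defined below.

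A \emph{displacement} $x$ assigns a vector $x_j\in\R^2$ to each joint $j$. Suppose that the contact $c$ consists of the rod $uu'$ and the joint $m=(1-\lambda)u+\lambda u'$, and let $\nu$ be the unit normal pointing to the side of $m$. We set
\[
g_c(x)=\nu\cdot\bigl(x_m-(1-\lambda)x_u-\lambda x_{u'}\bigr).
\]
This is the rate at which $x$ opens the contact.

An \emph{arm} at a joint $u$ is a rod with one end at $u$ that carries a joint on each side. If $x$ vanishes at the three other joints of the arm, then its two contacts satisfy $g_c(x)\geq0$ exactly when $x_u$ is parallel to the arm.

A \emph{core} consists of three free joints $p,q,r$ located at the same point. The rods at this point are six arms, in the directions
\[
(-1,0),\ (-1,-1)\ \text{ at } p,\qquad(-1,10),\ (1,10)\ \text{ at } q,\qquad(1,0),\ (0,-1)\ \text{ at } r.
\]
We use one core for each inequality in \eqref{flag}, and prescribe its displacement as a function of $t\in A$:
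\begin{equation}\label{core}
\begin{array}{llll}
t_i\geq0:& U_p=(-2,0),& U_q=(0,t_i),& U_r=(2,0);\\[2pt]
-t_it_j\geq0:& U_p=(-2,-2t_j),& U_q=(t_i,0),& U_r=(2,2t_j).
\end{array}
\end{equation}
Then $\det(U_r-U_p,U_q-U_p)$ equals $4t_i$ in the first case and $-4t_it_j$ in the second.

The next two propositions are proved in Section \ref{sec:aux}.

\begin{proposition}\label{frame}
There are a frame with these cores and an affine map $U$ from $A$ to its displacements, extending \eqref{core}, with the following properties.
\begin{enumerate}
\item $U_a$ is constant for each anchor $a$, and $g_c\circ U\geq0$ on $\Delta$ for each contact $c$.
\item If $x_a=U_a$ for all anchors and $g_c(x)\geq0$ for all contacts, then $x\in U(A)$.
\item The joints can be ordered so that each free joint has two non-parallel arms whose other joints come later.
\item Some displacement $\omega$ has $g_c(\omega)>0$ for all contacts, while $\omega_p=\omega_r=0$ and $\omega_q=(0,1)$ in each core.
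\item Some simple closed polygonal curve, with free joints as vertices and with each edge on a rod, encloses all the other free joints.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{stable}
Let $\mathcal N$ be a compact semialgebraic subset of a Euclidean space, and let $\rho_1,\dots,\rho_s$ be smooth semialgebraic functions defined near $\mathcal N$. Suppose that $Z=\{x\in\mathcal N:\rho_i(x)\leq0\text{ for all }i\}$ is nonempty and lies in the interior of $\mathcal N$. Then for each sufficiently small $\eta>0$, and all functions $\rho'_i$ sufficiently $C^1$-close to the $\rho_i$, the set $\{x\in\mathcal N:\rho'_i(x)<\eta\text{ for all }i\}$ is homotopy equivalent to $Z$.
\end{proposition}

\subsection{The triangulation}
Take the frame of Proposition \ref{frame}, and for the moment treat each core as a single joint. Cut $Q$ along the rods. On the boundaries of the pieces, mark the vertices of $Q$ and the joints, a carried joint being marked only on its own side. Divide each piece by straight diagonals between marked points into nondegenerate triangles, which we call \emph{ordinary}. Glue the pieces back together, inserting for each contact a triangle with vertices $u,m,u'$, which we call a \emph{sliver}.

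Next split each core into its three joints. Let $m_1$ be the joint carried on the west side of the arm $(-1,10)$, let $m_2$ be the one on the east side of $(1,10)$, and let $m_3$ be the one on the west side of $(0,-1)$. Cut along the edges from the core to $m_1,m_2,m_3$. This divides the triangles at the core into three sectors, which we attach to $p,q,r$. Each of these joints keeps its own arms and their slivers. Fill the gap with the \emph{thin} triangles $pqm_1$, $qrm_2$, $rpm_3$ and the \emph{core} triangle $prq$.

The result is a disk $T$ glued from triangles, and its interior vertices are the free joints. We will see that it has a straight embedding, so it is a simplicial complex.

\subsection{Proof of Theorem \ref{univ}}
Let $\mathcal X$ be the affine space of displacements with $x_a=U_a$ at all anchors. Given small $\epsilon,\eta>0$ and $x\in\mathcal X$, place each joint $j$ at
\[
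j+\epsilon(x_j+\eta\omega_j),
\]
and leave the other vertices of $Q$ where they are. The boundary vertices form a simple polygon $P$ that does not depend on $x$. This identifies $X(P,T)$ with the set $X_{\epsilon,\eta}\subset\mathcal X$ on which all faces have positive area.

\textbf{Claim 1}: The sets $X_{\epsilon,\eta}$ are uniformly bounded.

We use descending induction along the order in Proposition \ref{frame}(3). Consider an arm at a free joint $u$ whose other joints have moved by $O(\epsilon)$. Let $y$ be the total motion of $u$, which is bounded because $u$ stays in $P$. The two slivers of the arm have areas $a\,\nu\cdot y+O(\epsilon)$ and $-a'\,\nu\cdot y+O(\epsilon)$, where $\nu$ is normal to the arm and $a,a'$ are positive constants. Both areas are positive, so $\nu\cdot y=O(\epsilon)$. Two non-parallel arms give $y=O(\epsilon)$. This proves the claim.

\medskip
Let $G_f(\epsilon,\eta,x)$ be the signed area of the face $f$, divided by $\epsilon$ for slivers and thin triangles, and by $\epsilon^2$ for core triangles. It is a polynomial. Up to a positive constant factor, $G_f(0,\eta,x)$ is given by the following list, where $y=x+\eta\omega$:
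\[
\begin{array}{ll}
\text{ordinary:}&1,\\
\text{thin:}&\det(y_q-y_p,(-1,10)),\quad\det(y_r-y_q,(1,10)),\quad(y_r-y_p)_1,\\
\text{sliver:}&g_c(x)+\eta\,g_c(\omega),\\
\text{core:}&\det(x_r-x_p,x_q-x_p)+\eta\,(x_r-x_p)_1 .
\end{array}
\]
Here $(\cdot)_1$ denotes the first coordinate.

\textbf{Claim 2}: The set $Z=\{x\in\mathcal X:G_f(0,0,x)\geq0\text{ for all }f\}$ equals $U(|K|)$, and is homeomorphic to $|K|$.

If $x\in Z$, then $x=U(t)$ by Proposition \ref{frame}(2), and the core triangles give \eqref{flag}. Conversely, let $t\in|K|$. The inequalities for the core triangles hold by \eqref{flag}, and those for the slivers hold by Proposition \ref{frame}(1). Those for the thin triangles hold strictly by \eqref{core}. Finally, \eqref{core} shows that $U$ is injective. This proves the claim.

\medskip
Choose a compact semialgebraic neighborhood $\mathcal N$ of $Z$ on which $G_f(0,0,\cdot)>0$ for all thin triangles. In particular $(x_r-x_p)_1>0$ on $\mathcal N$. For small $\epsilon$ and $\eta$, the ordinary and thin triangles have positive area throughout $\mathcal N$. Moreover $X_{\epsilon,\eta}\subset\mathcal N$, by Claim 1 and because every limit point of these sets as $\epsilon,\eta\to0$ lies in $Z$.

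For a sliver or a core triangle $f$, the list above gives
\[
G_f(0,\eta,x)=\sigma_f(x)\,(\eta-\rho_f(x)),
\]
where $\sigma_f$ is affine and positive on $\mathcal N$, and $\rho_f$ is rational. Then $Z$ is the subset of $\mathcal N$ where all $\rho_f\leq0$. The set $X_{\epsilon,\eta}$ is the subset of $\mathcal N$ where all the functions
\[
\rho'_f=\eta-G_f(\epsilon,\eta,\cdot)/\sigma_f
\]
are less than $\eta$. For fixed $\eta$, we have $\rho'_f\to\rho_f$ in $C^1$ as $\epsilon\to0$. Choose first $\eta$ and then $\epsilon$ small. By Proposition \ref{stable} and Claim 2, $X(P,T)$ is homotopy equivalent to $|K|$. In particular it is nonempty, so $T$ is simplicial.

It remains to remove the dividing edges. The curve in Proposition \ref{frame}(5) gives a cycle of $T$ through interior vertices that encloses all the other interior vertices. A dividing edge is disjoint from this cycle, so one of its two sides contains no interior vertex. The triangles on that side never move, and deleting them does not change the space. After finitely many deletions no dividing edge is left. \qed

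\section{Proof of the Auxiliary Propositions}\label{sec:aux}

\subsection{Proof of Proposition \ref{frame}}
At first we let the anchors move with $t$. We then surround the frame by $N$ rings. Each ring has one degree of freedom, and takes over one parameter from the anchors.

Every arm will be designated a \emph{guide} or a \emph{stop}. A contact is \emph{working} unless it belongs to a stop. The stops are needed only for property (3). Let $\vec A$ be the direction space of $A$, and let $\nu_a$ be a unit normal of the rod through an anchor $a$. For subspaces $L\subset\vec A$ of dimension $0,1,\dots,N$ in turn, we construct a frame and an affine map $U$ extending \eqref{core} such that:
\begin{enumerate}
\item[(a)] $g_c\circ U=0$ for working contacts, and $g_c\circ U>0$ on $\Delta$ for the others.
\item[(b)] For each anchor $a$, the function $U_a$ is constant along $L$. If $L\neq\vec A$, then $\nu_a\cdot U_a$ is not constant.
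\item[(c)] If $x$ agrees with $U(t)$ at the anchors and $g_c(x)\geq0$ for all working contacts, then $x=U(t')$ for some $t'\in t+L$.
\end{enumerate}

\medskip\noindent\textbf{Step 1: Extending $U$ over an arm.}
Given $L$, fix an affine function $\psi$ on $A$ that is constant along $L$, and is non-constant if $L\neq\vec A$. Consider an arm at $u$ with unit normal $\nu$, where $U_u$ is already defined.

Suppose that the arm is a guide and that $\nu\cdot U_u$ is constant along $L$. Put $U=\kappa\psi\nu$ at the far end. At each carried joint, let $U$ be the multiple of $\nu$ determined by $g_c\circ U=0$. For generic $\kappa\in\R$, the three new joints satisfy (b).

If the arm is a stop, put $U=\psi\nu$ at the far end. At each carried joint, let $U$ be $\psi+M$ times the unit normal pointing to the side of that joint. Then (b) holds, and (a) holds for a large constant $M$.

\medskip\noindent\textbf{Step 2: The case $L=0$.}
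Place the cores so that the arms of different cores are disjoint. Declare these arms to be guides, and extend \eqref{core} by Step 1. Take thin polygonal neighborhoods of the resulting stars and join them by corridors into one polygon. Indent this polygon so that its boundary touches each joint outside the cores in a reflex vertex, a carried joint being approached from its own side. The result is a frame satisfying (a) and (b). In (c), the difference $x-U(t)$ at a core joint is parallel to two different directions, so it vanishes.

\medskip\noindent\textbf{Step 3: Adding a ring.}
Suppose that (a)--(c) hold for some $L\neq\vec A$. We may assume that $Q$ has no angle equal to $\pi$. By (b), there is $e\in\vec A$ with $\nu_a\cdot\partial_eU_a\neq0$ for every anchor $a$. Put $L'=L\oplus\R e$.

Replace each edge of $Q$ by a chain of three edges that bulges slightly outward. In the new polygon $R$, the old vertices remain convex or reflex as before, and the new vertices are convex. So no two reflex vertices are adjacent, and no vertex is adjacent to two reflex vertices. All vertices of $R$ become free joints. Orient $\partial R$ counterclockwise, and choose a vector $v_u\neq0$ at each vertex $u$ as follows.
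\begin{itemize}
\item If $u$ is reflex, then $v_u$ or $-v_u$ points into the open exterior angle at $u$. If $u$ is an old anchor $a$, we also require $\nu_a\cdot v_a=\nu_a\cdot\partial_eU_a$. This is arranged by rescaling a direction that is not parallel to the rod through $a$.
\item If $u$ is convex, then $v_u=-\theta(d+d')$. Here $d$ and $d'$ are the unit directions of the incoming and outgoing edges, and $\theta>0$ is small.
\end{itemize}

Consider an edge of $R$ from $u$ to $u'$, with inward unit normal $\nu$. The numbers $\alpha=\nu\cdot v_u$ and $\alpha'=\nu\cdot v_{u'}$ are nonzero. We have $\alpha>0$ if $u$ is convex, and $\alpha'<0$ if $u'$ is convex. One of the two ends is convex, so there are three cases. In each case we add one rod, one new joint $k$ and one working contact $c$. We also evaluate $g_c$ on a displacement $y$ with $y_u=sv_u$, $y_{u'}=s'v_{u'}$ and $y_k=0$.

\textbf{Case 1:} $\alpha>0>\alpha'$. The rod is $uu'$. It carries $k=(1-\lambda)u+\lambda u'$ on its outer side, where $\lambda=\alpha/(\alpha-\alpha')$. Then
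\[
g_c(y)=(1-\lambda)\alpha s+\lambda\alpha's'=(1-\lambda)\alpha\,(s-s').
\]

\textbf{Case 2:} $\alpha,\alpha'<0$. Here $u$ is reflex and $u'$ is convex, so $\lambda=\alpha'/\alpha$ is small and positive. Prolong the edge beyond $u'$ to the point $k$ with $u'=\lambda u+(1-\lambda)k$. The rod is $uk$, and it carries $u'$ on its inner side. Then
\[
g_c(y)=\alpha's'-\lambda\alpha s=|\alpha'|\,(s-s').
\]

\textbf{Case 3:} $\alpha,\alpha'>0$. Here $u$ is convex and $u'$ is reflex. Put $\lambda=\alpha/\alpha'$, and define $k$ by $u=\lambda u'+(1-\lambda)k$. The rod is $ku'$, and it carries $u$ on its inner side. Then
\[
g_c(y)=\alpha s-\lambda\alpha's'=\alpha\,(s-s').
\]

In every case,
\begin{equation}\label{chain}
g_c(y)\ \text{ is a positive multiple of }\ s-s'.
\end{equation}

At each vertex $u$ of $R$, attach a short guide parallel to $v_u$ and a short stop in a nearby direction, both outside $R$. At a convex vertex, both directions $\pm(d+d')$ point out of $R$. We use $d+d'$ if the vertex is carried as in Case 2, and $-(d+d')$ otherwise. At a carried vertex, the two arms and the other edge of $R$ then lie on the inner side of the carrying rod, as required.

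For small $\theta$, the prolongations and the arms are short segments that stick out of $R$ and are disjoint except at their feet. Take a thin polygonal neighborhood of the union of $R$ and these segments. Indent it as in Step 2, so that it touches the joints $k$ and the three new joints of each arm. This gives a new frame, with these joints as its anchors.

\medskip\noindent\textbf{Step 4: Extending $U$ over the ring.}
Let $\chi$ be an affine function on $A$ that is constant along $L$ and has $\partial_e\chi=1$. Let $\psi$ be as in Step 1 for $L'$.

At each old anchor $a$, add $\chi\,(v_a-\partial_eU_a)$ to $U_a$. This term is constant along $L$ and parallel to the only old rod through $a$. So it changes no old $g_c$, and (a)--(c) remain true for the old frame. At the other vertices of $R$, put $U_u=\chi v_u+\psi z_u$ with generic $z_u\in\R^2$. Now $U_u$ is constant along $L$ and $\partial_eU_u=v_u$, for every vertex $u$ of $R$.

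For each edge of $R$, let $U_k$ be the multiple of $\nu$ determined by $g_c\circ U=0$. It is constant along $L$. It is also constant along $e$, by \eqref{chain} with $s=s'=1$. If $L'\neq\vec A$, then it is not constant, because the edge has an end that is not an old anchor, and $z_u$ is generic there. The normal component of $U_u$ to the guide at $u$ is constant along $L'$, since the guide is parallel to $v_u$. So Step 1 extends $U$ over the new arms. Properties (a) and (b) now hold for $L'$.

To check (c), let $x$ agree with $U(t)$ at the new anchors, and suppose that $g_c(x)\geq0$ for all working contacts. Then $y=x-U(t)$ vanishes at the new anchors and satisfies the same inequalities. The guides force $y_u=s_uv_u$ at each vertex of $R$. By \eqref{chain}, the numbers $s_u$ do not increase as we go around $\partial R$. So they all have the same value $s$. Hence $x$ agrees with $U(t+se)$ at the new anchors and at the vertices of $R$, which include the old anchors. By (c) for the old frame, $x$ agrees on the old joints with $U(t')$ for some $t'\in t+se+L$. On all the other joints $U$ is constant along $L$. Thus $x=U(t')$, and the induction step is complete.

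\medskip\noindent\textbf{Step 5: Conclusion.}
After $N$ rings we have $L=\vec A$, and (a)--(c) give properties (1) and (2). The last ring gives (5).

Order the joints by the time of their creation. Within each step, list the vertices of the ring first, and list the far end of an arm before its carried joints. Every free joint belongs to a core or a ring, so (3) holds. The last joint of a contact is a joint $k$ or a carried joint of an arm. It appears in $g_c$ with nonzero coefficient, and different contacts have different last joints. We can therefore choose $\omega$ one joint at a time, starting from its prescribed values on the cores, so that $g_c(\omega)=1$ for all $c$. This gives (4). \qed

\subsection{Proof of Proposition \ref{stable}}
Let $\rho=\max_i\rho_i$, regarded as a function on $\mathcal N$. For all small $\tau>0$, the set $\{\rho\leq\tau\}$ lies in the interior of $\mathcal N$ by compactness. It also deformation retracts onto $Z$, as do all small sublevel sets of a continuous semialgebraic function on a compact set; see \cite[Chapter 9]{BCR}.

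Call $i$ \emph{active} at $x$ if $\rho_i(x)=\rho(x)$. Partition $\mathcal N$ into finitely many smooth semialgebraic manifolds, on each of which the set of active indices is constant. By the semialgebraic Sard theorem, the restrictions of $\rho$ to these manifolds have finitely many critical values. Take $\eta$ so small that none of them lies in $(0,2\eta]$, and so that the previous paragraph applies for $\tau\leq2\eta$.

At each point of the compact set $H=\{\eta/2\leq\rho\leq2\eta\}$, some vector tangent to the manifold through that point strictly decreases $\rho$. It therefore strictly decreases every active $\rho_i$. The same vector works at all nearby points, since no new index becomes active there. A partition of unity gives a smooth vector field $\xi$ near $H$ along which every active $\rho_i$ has negative derivative. By compactness there is $\kappa>0$ such that $\xi\rho_i<-\kappa$ at all points of $H$ where $\rho_i\geq\rho-\kappa$.

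Let the $\rho'_i$ be $C^1$-close to the $\rho_i$, and put $\rho'=\max_i\rho'_i$. Then $\rho$ and $\rho'$ both decrease at a definite rate along $\xi$ in $H$, and
\[
\{\rho\leq\eta/2\}\subset\{\rho'<\eta\}\subset\{\rho<2\eta\}.
\]
Following $\xi$ until $\rho$ reaches $\eta/2$ is a deformation retraction of $\{\rho'<\eta\}$ onto $\{\rho\leq\eta/2\}$. The latter set is homotopy equivalent to $Z$. \qed

\end{document}
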